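\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}

\title[Counting zeros on the symmetrized polydisc]
{The Lempert function of the symmetrized polydisc is not a distance
for $n\ge3$: a proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nikolov, Pflug and Zwonek on
the invariant metrics of the symmetrized $n$-disc, $n\ge3$. The
triangle inequality for the Lempert function fails because a
polynomial of degree $n$ cannot have $n-1$ double zeros.
\end{abstract}

\maketitle

\section{Introduction}

Say that a domain has property $(\ast)$ if it is an increasing union
of biholomorphic images of convex domains. By Lempert's theorem
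\cite{Lem} (cf.\ \cite{JP}), the Lempert function of such a domain
equals its Carath\'eodory pseudodistance. The same equality holds on
the symmetrized bidisc $\G_2$, although $(\ast)$ fails there (see
\cite{AY,Cos1,Edi}). Nikolov, Pflug and Zwonek \cite{NPZ} showed that
higher dimensions are different:

\smallskip
{\it For $n\ge3$, the Lempert function of $\G_n$ violates the triangle
inequality.}
\smallskip

This note gives a simpler proof of all the assertions of their main
theorem (Theorem 1 below). The hardest of them, part (c), is proved in
\cite{NPZ} by descending inductively to $\G_3$, expressing an extremal
disc through one unknown function, and analysing a real inequality for
that function. Here it follows, for all $n\ge3$ at once, from the
Schwarz--Pick lemma and a count of zeros. We also pass from metrics to
distances directly, without the differentiation theorems of Pang
\cite{Pang} and M.~Kobayashi \cite{Kob} or the extension of the latter
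used in \cite{NPZ}.

The closest later work is that of Nikolov, Pflug, Thomas and Zwonek
\cite{NPTZ}. The remarks after Theorem 1 say what we take from it and
from \cite{NPZ}.

\section{Background and results}

Write $\D$ for the unit disc, $\T$ for its boundary and
$e_1,\dots,e_n$ for the standard basis of $\C^n$. Let $L_{k,l}$ be the
span of $e_k$ and $e_l$. The components of $\sigma_n:\C^n\to\C^n$ are
the elementary symmetric polynomials, and $\G_n=\sigma_n(\D^n)$. To
$z=\sigma_n(\zeta)$ we attach the polynomial
$$P_z(\lambda)=1+\sum_{j=1}^nz_j\lambda^j=\prod_{j=1}^n(1+\lambda\zeta_j).$$
Thus $z\in\G_n$ exactly when $P_z$ has no zero in $\overline\D$.

For a domain $D\subset\C^n$, the Lempert function, the
Kobayashi--Royden pseudometric and their two-step versions are
\begin{align*}
\tilde k_D(z,w)&=\inf\{\tanh^{-1}|\alpha|:\varphi\in\mathcal O(\D,D),\
\varphi(0)=z,\ \varphi(\alpha)=w\},\\
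\kappa_D(z;X)&=\inf\{\alpha\ge0:\varphi\in\mathcal O(\D,D),\
\varphi(0)=z,\ \alpha\varphi'(0)=X\},\\
k^{(2)}_D(z,w)&=\inf\{\tilde k_D(z,v)+\tilde k_D(v,w):v\in D\},\\
\kappa^{(2)}_D(z;X)&=\inf\{\kappa_D(z;Y)+\kappa_D(z;X-Y):Y\in\C^n\}.
\end{align*}
We denote by $k_D$ the greatest pseudodistance below $\tilde k_D$, and
by $\hat\kappa_D(z;\cdot)$ the greatest seminorm below
$\kappa_D(z;\cdot)$. If $h\in\mathcal O(D,\D)$ and $h(z)=0$, then the
Schwarz--Pick lemma gives the usual Carath\'eodory bounds
\begin{equation}\label{car}
k_D(z,w)\ge\tanh^{-1}|h(w)|,\qquad \hat\kappa_D(z;X)\ge|h'(z)X|.
\end{equation}

We shall work with Costara's functions \cite{Cos2}
\begin{equation}\label{f}
f_\lambda(z)=\frac{P_z'(\lambda)}{nP_z(\lambda)-\lambda P_z'(\lambda)}
=\frac{\sum_{j=1}^njz_j\lambda^{j-1}}{n+\sum_{j=1}^{n-1}(n-j)z_j\lambda^j}.
\end{equation}
Their differentials at $z=0$ define the norm
$$\rho_n(X)=\max_{\lambda\in\T}\frac1n\Big|\sum_{j=1}^njX_j\lambda^{j-1}\Big|.$$
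In particular, $\rho_n(e_k)=k/n$, and $\rho_n(X)=(k|X_k|+l|X_l|)/n$ on
$L_{k,l}$ if $k\ne l$.

One assertion of the theorem involves a further distance $p_{\G_n}$.
For $\lambda\in\overline\D$ and $m\ge2$, the formula
$$p_{m,\lambda}(z)=\left(\frac{(m-j)z_j+\lambda(j+1)z_{j+1}}{m+\lambda z_1}\right)_{1\le j\le m-1}$$
defines a map $\G_m\to\G_{m-1}$ \cite[Corollary 3.4]{Cos2}. For
$\Lambda=(\lambda_1,\dots,\lambda_{n-1})$ put
$f_\Lambda=p_{2,\lambda_1}\circ\dots\circ p_{n,\lambda_{n-1}}$, so that
$f_{(\lambda,\dots,\lambda)}=f_\lambda$. Then $p_{\G_n}(z,w)$ is the
maximum over $\Lambda\in\T^{n-1}$ of the Poincar\'e distance between
$f_\Lambda(z)$ and $f_\Lambda(w)$. By \cite[Theorem 3.5]{Cos2}, for
$z\in\G_n$ the supremum of $|f_\Lambda(z)|$ over $\overline\D^{\,n-1}$
equals that of $|f_\lambda(z)|$ over $\overline\D$. Hence
\begin{equation}\label{p}
p_{\G_n}(0,z)=\tanh^{-1}\max_{\lambda\in\T}|f_\lambda(z)|.
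\end{equation}
This formula is used only for the assertion that mentions $p_{\G_n}$.

\begin{theorem}[\cite{NPZ}]
Let $n\ge3$ and $1\le k,l\le n$.

(a) If $k$ divides $n$, then $\kappa_{\G_n}(0;e_k)=\rho_n(e_k)$. If
both $k$ and $l$ divide $n$, then $\kappa^{(2)}_{\G_n}(0;\cdot)=\rho_n$
on $L_{k,l}$.

(b) If $n$ is not a multiple of $k$, then
$\hat\kappa_{\G_n}(0;e_k)>\rho_n(e_k)$.

(c) If $X\in L_{1,n}$ and $X_1X_n\ne0$, then
$\kappa_{\G_n}(0;X)>\rho_n(X)$.

Moreover, $k_{\G_n}(0,\cdot)\not\equiv p_{\G_n}(0,\cdot)$ and
$\tilde k_{\G_n}(0,\cdot)\not\equiv k^{(2)}_{\G_n}(0,\cdot)$. Thus
$\tilde k_{\G_n}$ is not a distance, and $(\ast)$ fails for $\G_n$.
\end{theorem}

\noindent{\bf Remarks.} (i) The argument for (a) is that of
\cite{NPZ}, with the disc written in closed form. The idea of
composing an extremal disc with $f_\lambda$ also comes from there. The
new step in (c) is to regard the second Taylor coefficient of the
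composition as a polynomial in $\lambda$ and to count its zeros.

(ii) The test function used for (b) is taken from
\cite[Proposition 2]{NPTZ}. We only shorten that proof: Parseval's
identity and one residue replace an averaging over roots of unity and
a recursion for coefficients.

(iii) Second order terms also appear in \cite[Proposition 8]{NPTZ},
which yields $\kappa_{\G_n}(0;ne_1+e_n)>2$ by means of power sums. The
lower bound found there is a constant multiple of $|X_1X_n|^{1/2}$. It
is smaller than $\rho_n$ near the two axes, so it does not give (c).
\medskip

The computation that proves (c) also gives an explicit estimate, valid
on other planes as well. It is not needed for Theorem 1.

\begin{proposition}
If $1\le k<n$ and $X\in L_{k,n}$, then
$$\kappa_{\G_n}(0;X)^2\ge\rho_n(X)^2+\Big(\frac45-\frac{2k}n\Big)|X_kX_n|.$$
\end{proposition}

\section{Proofs}

Let $\F=\{\varphi\in\mathcal O(\D,\G_n):\varphi(0)=0\}$. We first
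recall, with proofs, two known facts (cf.\ \cite{EZ} and \cite{Cos2}).

The family $\F$ is compact. Indeed, it is normal by Montel's theorem.
If $\varphi$ is a limit of its members and $\lambda\in\overline\D$,
then $t\mapsto P_{\varphi(t)}(\lambda)$ equals $1$ at $0$, so it has
no zeros by Hurwitz's theorem.

Next, if $z=\sigma_n(\zeta)$ and $|\lambda\zeta_j|<1$ for all $j$, then
$$q:=1-\frac{\lambda P_z'(\lambda)}{nP_z(\lambda)}
=\frac1n\sum_{j=1}^n\frac1{1+\lambda\zeta_j}$$
has real part greater than $1/2$. So the denominator in \eqref{f} is
not zero, and $\lambda f_\lambda(z)=(1-q)/q$ lies in $\D$. Thus
\begin{equation}\label{bound}
|\lambda f_\lambda(z)|<1\quad\text{for }
(z,\lambda)\in(\G_n\times\overline\D)\cup(\overline{\G_n}\times\D).
\end{equation}

For $\varphi\in\F$ and $\lambda\in\T$ write
$$f_\lambda(\varphi(t))=A(\lambda)t+B(\lambda)t^2+O(t^3).$$
By \eqref{bound} and the Schwarz lemma, $f_\lambda(\varphi(t))/t$ has
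modulus at most $1$ on $\D$. The Schwarz--Pick inequality at $t=0$ then
reads
\begin{equation}\label{SP}
|B(\lambda)|\le1-|A(\lambda)|^2,\qquad\lambda\in\T.
\end{equation}
In particular, $\rho_n(\varphi'(0))=\max_\T|A|\le1$, which means that
$\rho_n\le\kappa_{\G_n}(0;\cdot)$. Since $\rho_n$ is a norm, also
$\rho_n\le\kappa^{(2)}_{\G_n}(0;\cdot)$.
\medskip

\noindent{\it Proof of Theorem 1.} (a) The identity
$P_{\varphi(t)}(\lambda)=(1+t\lambda^k)^{n/k}$ defines a disc
$\varphi\in\F$ with $\varphi'(0)=(n/k)e_k$. Hence
$\kappa_{\G_n}(0;e_k)=k/n$, which also settles the case $l=k$. For
$l\ne k$, the splitting $X=X_ke_k+X_le_l$ gives
$$\kappa^{(2)}_{\G_n}(0;X)\le(k|X_k|+l|X_l|)/n=\rho_n(X).$$

(b) Expand \eqref{f} at $\lambda=0$ as
$f_\lambda(z)=\sum_{j\ge1}F_j(z)\lambda^{j-1}$. The $F_j$ are
polynomials, and $F_k(te_k)=kt/n$. Let $M>0$ be the maximum of $|F_k|$
on $\overline{\G_n}$, attained at a point $z$. By \eqref{bound} and
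Parseval's identity, $\sum_j|F_j(z)|^2\le1$. So if $M\ge1$, then
$f_\lambda(z)=c\lambda^{k-1}$ with $|c|=1$, and \eqref{f} becomes
$$\frac{P_z'(\lambda)}{P_z(\lambda)}=\frac{nc\lambda^{k-1}}{1+c\lambda^k}.$$
This is impossible: the residues on the left are integers, while those
on the right equal $n/k$. Hence $M<1$, and \eqref{car} with $h=F_k/M$
gives
$$\hat\kappa_{\G_n}(0;e_k)\ge\frac k{nM}>\rho_n(e_k).$$

(c) Suppose that $\kappa_{\G_n}(0;X)=\rho_n(X)$, and scale $X$ so that
both equal $1$. Then $X=nae_1+be_n$ with $ab\ne0$ and $|a|+|b|=1$. By
compactness, some $\varphi\in\F$ has $\varphi'(0)=X$. Substituting it
into \eqref{f}, we get
$$f_\lambda(\varphi(t))=
\frac{(a+b\lambda^{n-1})t+R(\lambda)t^2+O(t^3)}{1+(n-1)a\lambda t+O(t^2)},$$
where $R$ is a polynomial of degree at most $n-1$. Therefore
$$A(\lambda)=a+b\lambda^{n-1},\qquad
B(\lambda)=R(\lambda)-(n-1)a\lambda(a+b\lambda^{n-1}),$$
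and $B$ is a polynomial of degree exactly $n$. With
$\omega=a|b|/(|a|b)\in\T$, inequality \eqref{SP} says that
$$|B(\lambda)|\le(|a|+|b|)^2-|a+b\lambda^{n-1}|^2
=|ab|\,|\lambda^{n-1}-\omega|^2,\qquad\lambda\in\T.$$
So each of the $n-1$ roots of $\lambda^{n-1}=\omega$ is at least a
double zero of $B$. Hence $2(n-1)\le n$, contrary to $n\ge3$.
\smallskip

It remains to compare the distances. Take $k=n-1$, which does not
divide $n$, and $M<1$ as in (b). By \eqref{car}--\eqref{p}, for small
$s>0$,
$$\tanh k_{\G_n}(0,se_k)\ge\frac{ks}{nM}>\frac{ks}{n-(n-k)s}
=\tanh p_{\G_n}(0,se_k).$$

Now put $v_s=\sigma_n(s,\dots,s)$ and $w_s=v_s+se_n$. We claim that
\begin{equation}\label{tri}
\tilde k_{\G_n}(0,w_s)>\tilde k_{\G_n}(0,v_s)+\tilde k_{\G_n}(v_s,w_s)
\quad\text{for all small }s>0.
\end{equation}
The maps $t\mapsto\sigma_n(t,\dots,t)$ and $t\mapsto v_s+t(1-s)^ne_n$
send $\D$ into $\G_n$, the second because
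$|P_{v_s}(\lambda)|=|1+s\lambda|^n\ge(1-s)^n$ on $\overline\D$. So
$w_s\in\G_n$ for small $s$, and the right side of \eqref{tri} is at most
$$\tanh^{-1}s+\tanh^{-1}\frac s{(1-s)^n}=2s+o(s).$$
If \eqref{tri} fails along a sequence $s\to0$, then there are
$\varphi_s\in\F$ and $0<\alpha_s\le2s+o(s)$ with
$\varphi_s(\alpha_s)=w_s$. Along a subsequence,
$\varphi_s\to\varphi\in\F$ and $\alpha_s/s\to\alpha\le2$, whence
$$ne_1+e_n=\lim\frac{w_s}s
=\lim\frac{\alpha_s}s\cdot\frac{\varphi_s(\alpha_s)}{\alpha_s}
=\alpha\varphi'(0).$$
Thus $\kappa_{\G_n}(0;ne_1+e_n)\le2=\rho_n(ne_1+e_n)$, contradicting
(c).

By \eqref{tri}, $\tilde k_{\G_n}(0,w_s)>k^{(2)}_{\G_n}(0,w_s)$, and
$\tilde k_{\G_n}$ is not a distance. In particular it differs from the
Carath\'eodory distance, so Lempert's theorem rules out $(\ast)$.\qed
\medskip

\noindent{\it Proof of Proposition 2.} We may assume that
$X_kX_n\ne0$. By homogeneity, it suffices to show that if
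$\varphi\in\F$ and $\varphi'(0)=(na/k)e_k+be_n$ with $ab\ne0$, then
\begin{equation}\label{quad}
|a|^2+|b|^2+\frac{4n}{5k}|ab|\le1.
\end{equation}
The substitution made in (c) now gives
$$A(\lambda)=a\lambda^{k-1}+b\lambda^{n-1},\qquad
B(\lambda)=R(\lambda)-(n/k-1)a\lambda^kA(\lambda),$$
again with $\deg R\le n-1$. Let $u=\overline\omega\lambda^{n-k}$, with
$\omega$ as before. The leading coefficient of the polynomial
$(1+2u)^2B$ in $\lambda$ has modulus $4(n/k-1)|ab|$. By Cauchy's
formula and \eqref{SP}, this is at most the mean over $\T$ of
$$|1+2u|^2(1-|A|^2)=(5+4\operatorname{Re}u)
(1-|a|^2-|b|^2-2|ab|\operatorname{Re}u).$$
That mean is $5(1-|a|^2-|b|^2)-4|ab|$, and \eqref{quad} follows.\qed

\end{document}
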